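\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newcommand{\g}{\mathsf g}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}
\title[The Mayer series at the BKT threshold]{The Mayer Series of the Two-component Plasma at and beyond the Berezinskii--Kosterlitz--Thouless Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the canonical two-dimensional Coulomb gas with charges smeared at a small scale $\lambda$, at inverse temperature $\beta\ge4$. Boursier and Serfaty expanded its free energy to every order in $\lambda^2$ and left open whether the full Mayer series converges. We prove that it converges to the free energy when $\beta>4$, and that it diverges for every $\lambda>0$ when $\beta=4$. In the critical case its coefficients satisfy $a_k\sim c_\chi\,(2k)!\,A^{-2k-2}$, with constants that are explicit in terms of the smearing profile $\chi$. Truncation near the smallest term gives the free energy up to $O(\lambda^{-3/2}e^{-A/\lambda})$. The proof combines a holomorphic renormalization map with the exact evaluation of a $2p$-particle Coulomb integral at the multipole thresholds $\beta_p=4-\frac2p$.
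\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem and objectives}
The two-component plasma consists of $N$ positive and $N$ negative unit charges in a square of area $N$. They interact through a logarithm, smoothed at a length $\lambda$. For $\beta>2$ and small $\lambda$ the charges bind into dipoles, and Boursier and Serfaty \cite[Theorem~1]{BS} expand the free energy around that of independent dipoles. For $\beta\ge4$, their theorem says that the correction per dipole satisfies
\begin{equation}\label{eq:BS}
f_\beta(\lambda)=\sum_{1\le k<p}a_k\lambda^{2k}+O_p(\lambda^{2p})\qquad\text{for every }p\ge1.
\end{equation}
They single out as a remaining problem the dependence of the error on $p$, that is, the convergence of the series.

We solve this problem for all $\beta\ge4$. The series converges for $\beta>4$. At $\beta=4$ it diverges, and we find the exact asymptotics of $a_k$ together with an error bound that is uniform in $p$. The statement is Theorem~\ref{thm:main}. The proof has three main ingredients.
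\begin{itemize}
\item \emph{A single holomorphic renormalization map.} The stiffness is kept inside the interaction. The Gaussian measure then never changes, and complex activities are allowed.
\item \emph{A universal limit.} At $\beta=4$, the coefficients of high order are governed by one contour integral along the critical trajectory. The difficulty is to show that this integral is not zero, which is not a question of finite order in perturbation theory.
\item \emph{An exact computation.} The same contour integral governs the logarithmic divergence of $2p$-poles at $\beta_p=4-\frac2p$ as $p\to\infty$. We compute that divergence in closed form.
\end{itemize}

\subsection{The renormalization-group picture}
The following heuristic is not used in the proofs. Let $z$ be the activity and $\ell$ the logarithm of the length scale. The equations of Kosterlitz \cite{Ko} are
\begin{equation}\label{eq:KT}
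\dot x=y^2,\qquad \dot y=xy,
\end{equation}
with $x(0)=2-\beta/2$ and $y(0)=4\pi z$. Scale $\ell$ contributes about $e^{-2\ell}y(\ell)^2$ to the pressure. For $\beta>4$ the solution stays bounded for all small complex $z$. For $\beta=4$ it is $y=4\pi z/\cos(4\pi z\ell)$, with poles at $z=\pm1/(8\ell)$. The coefficient of $z^n$ should then be roughly $\int e^{-2\ell}(8\ell)^n\dd\ell\approx4^nn!$. This is the infrared renormalon mechanism of Parisi \cite{Pa}; see \cite{MR} for integrable examples. The heuristic relies on \eqref{eq:KT} near its blow-up, where it is not valid, so it does not exclude a cancellation.

\subsection{Rigorous renormalization-group flows}
Fr\"ohlich and Spencer \cite{FS} established the dipole phase. Polymer renormalization was introduced by Brydges and Yau \cite{BY}, applied to the sine--Gordon model by Dimock and Hurd \cite{DH}, and extended to the transition line by Falco \cite{Fa}. We borrow from these works and from \cite{Br} the large-field regulator, the complex translation in charged sectors, and the reduction to linear estimates. All the estimates we need are proved below. Our analysis of long orbits follows the idea of approximate Fatou coordinates \cite{Sh}.

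Recent work treats the ultraviolet problem for $\beta<4$ \cite{Me,BRV}, the continuum theory and its mass at $\beta=4$ \cite{Bh}, and analyticity in the screened phase of the lattice gas \cite{DL}. These results do not concern the infrared Mayer series.

\subsection{Mayer coefficients and exact formulas}
Gallavotti and Nicol\`o \cite{GN} proved that the grand-canonical Mayer coefficients of order at most $2p$ are finite for $\beta>\beta_p$. The closest result to ours is \eqref{eq:BS}. On the physics side, the cubic terms of the flow were computed in \cite{AGG}, and we use the coordinates of Zamolodchikov \cite{Za}. His formula for the sine--Gordon vacuum energy also predicts the value of the integral in Proposition~\ref{prop:V}. We prove that value directly. The proof adapts the reflection relations of \cite{FLZZ} and the integral recursions of Fateev and Litvinov \cite{FL}, which rest on an identity of Baseilhac and Fateev \cite{BF}.

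\section{Definitions, method of proof and main results}

\subsection{Model}
As in \cite{BS}, let $\chi$ be a bounded radial probability density supported in the unit disc. Put
\[
\chi_\lambda=\lambda^{-2}\chi(\cdot/\lambda),\qquad \g=-\log|\cdot|,\qquad \g_\lambda=\g*\chi_\lambda*\chi_\lambda,\qquad\kappa=\g_1(0).
\]
With $N$ signs $\sigma_i$ equal to $1$ and $N$ equal to $-1$, the partition function is
\[
Z^\lambda_{N,\beta}=\int_{([0,\sqrt N]^2)^{2N}}\exp\Bigl(-\beta\sum_{i<j}\sigma_i\sigma_j\g_\lambda(x_i-x_j)\Bigr)\dd x.
\]
Let $\cZ_\beta=\int_{\mathbb R^2}e^{\beta\g_1}$. The correction to the free energy of independent dipoles is
\[
f_\beta(\lambda)=\lim_{N\to\infty}\frac{\log Z^\lambda_{N,\beta}-2N\log N}N-\bigl((2-\beta)\log\lambda+\log\cZ_\beta-1\bigr).
\]
We also use the grand-canonical pressure at unit cutoff:
\begin{gather*}
Q_N(D)=\frac1{N!^2}\int_{D^{2N}}e^{-\beta\sum_{i<j}\sigma_i\sigma_j\g_1(x_i-x_j)}\dd x,\qquad \Xi_R(z)=\sum_{N\ge0}z^{2N}Q_N([0,R]^2),\\
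P(z)=\lim_{R\to\infty}R^{-2}\log\Xi_R(z).
\end{gather*}
Both limits exist by Lemma~\ref{lem:ens}. Since $\g_1(r)=-\log r$ for $r\ge2$, there is $r_\chi>0$ such that $\int_0^Rr^3e^{4\g_1(r)}\dd r=\log(R/r_\chi)$ for all $R\ge2$. With $\gamma_E$ Euler's constant, set
\[
A=\frac{\sqrt{\cZ_4}}4,\qquad c_\chi=\frac{e^{1/2-2\gamma_E}}{\pi r_\chi^2}.
\]

\subsection{Statement of the main results}

\begin{theorem}[Free-energy expansion]\label{thm:main}
Let $\beta\ge4$. There are real numbers $(a_k)_{k\ge1}$ and $C,\lambda_0>0$, depending only on $\beta$ and $\chi$, with the following properties.
\begin{enumerate}
\item If $\beta>4$, then $|a_k|\le C^k$, and $f_\beta(\lambda)=\sum_{k\ge1}a_k\lambda^{2k}$ for $0<\lambda<\lambda_0$.
\item If $\beta=4$, then for all $p\ge1$ and $0<\lambda<\lambda_0$,
\[
\Bigl|f_4(\lambda)-\sum_{1\le k<p}a_k\lambda^{2k}\Bigr|\le C\,(2p+1)!\,(\lambda/A)^{2p}.
\]
For $p=\lfloor A/(2\lambda)\rfloor$ the right-hand side is $O(\lambda^{-3/2}e^{-A/\lambda})$.
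\item If $\beta=4$, then
\[
a_k\sim c_\chi\,(2k)!\,A^{-2k-2}\qquad\text{as }k\to\infty.
\]
In particular, the series diverges for every $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pressure]\label{thm:P}
For $\beta>4$, the pressure extends holomorphically to a disc around $z=0$. For $\beta=4$, there are coefficients $b_k\sim c_\chi16^k(2k-2)!$ and $C,z_0>0$ such that
\[
\Bigl|P(z)-\sum_{1\le k<p}b_kz^{2k}\Bigr|\le C\,(2p-1)!\,(4z)^{2p}\qquad(p\ge1,\ 0<z<z_0).
\]
\end{theorem}

\begin{remark}[Link with the dipole series]
In the series $\mathrm{Mayer}_{\beta,p,\lambda}$ of \cite{BS}, the terms with $k+1$ dipoles are proportional to $\lambda^{2k}$ by scaling, and they do not depend on $p>k$. By \cite[Theorem~1]{BS} and uniqueness of asymptotic expansions, they add up to $-a_k\lambda^{2k}$. Theorem~\ref{thm:main} is therefore a statement about the full dipole series, ordered by the number of dipoles. We use \cite{BS} only for this identification.
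\end{remark}

\begin{remark}[On optimality]
For large $p$, the bound in item (2) exceeds the first omitted term only by a factor of order $p$. Two consecutive partial sums of large order differ by at least $c\lambda^{-1/2}e^{-A/\lambda}$, so they cannot both be more accurate than this. We do not prove Borel summability, and we do not treat $2<\beta<4$.
\end{remark}

\subsection{Method of proof and plan of the paper}
Section~\ref{sec:IR} compares the pressure with that of a gas of range $L^j$. Section~\ref{sec:RG} writes the increments in $j$ as $L^{-2j}\cE(\T^jK_0(z))$, with $\T$ and $\cE$ holomorphic. Section~\ref{sec:line} constructs a line of fixed points of $\T$ and settles $\beta>4$. At $\beta=4$, some of these fixed points have an unstable curve, which describes a gas without cutoff at an inverse temperature below $4$. Section~\ref{sec:NF} uses these curves to determine $\T$ up to third order. Section~\ref{sec:large} shows that they have the same scaling limit as the physical orbits, and concludes. The appendices contain the explicit integrals.

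\subsection{Notation}
We write $[z^n]F$ for a Taylor coefficient, and $\langle\cdot\rangle_\theta$ for the average over $\theta\in[0,2\pi]$. Constants may depend on $\beta$ and $\chi$. After Proposition~\ref{prop:RG} they may also depend on the block size $L$, and we set $h=\log L$.

\section{Sine--Gordon formulation and infrared bound}\label{sec:IR}

\begin{lemma}\label{lem:ens}
The limits $f_\beta(\lambda)$ and $P(z)$ exist for $\lambda,z>0$. The function $P$ is convex in $\log z$, and
\begin{equation}\label{eq:Leg}
\lambda^2\bigl(1-2\log\lambda+\log\cZ_\beta+f_\beta(\lambda)\bigr)=\inf_{z>0}\bigl(P(z)-2\lambda^2\log z\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic energy of a neutral density is nonnegative, so $Q_N(D)\le(e^{\beta\kappa}|D|^2)^N/N!^2$. The interaction between configurations in disjoint domains is odd under charge conjugation in one of them. As in \cite{Gr}, Jensen's inequality then gives $Q_{N+N'}(D\cup D')\ge Q_N(D)Q_{N'}(D')$.

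These two bounds are the inputs of the classical subadditivity argument \cite[Section~3.4]{Ru}. It shows that $R^{-2}\log Q_N([0,R]^2)\to\psi(\rho)$ when $N/R^2\to\rho>0$, that $\psi$ is concave, and that $P(z)=\sup_\rho(\psi(\rho)+2\rho\log z)$. Hence the right-hand side of \eqref{eq:Leg} is $\psi(\lambda^2)$. Now use $Z^\lambda_{N,\beta}=\lambda^{(4-\beta)N}N!^2Q_N([0,\sqrt N/\lambda]^2)$ and Stirling's formula.
\end{proof}

Fix a smooth radial positive definite function $\mathsf u$, supported in the unit disc, with $\mathsf u(0)=1$ and $\int\mathsf u>0$. Let
\[
C_{a,b}(x)=\int_a^b\mathsf u(x/t)\frac{\dd t}t,\qquad \widehat C_{a,b}(k)=2\pi\,\frac{\mathsf m(ak)-\mathsf m(bk)}{|k|^2}.
\]
Here $\mathsf m$ is a radially nonincreasing Schwartz function with $\mathsf m(0)=1$. The kernel $C_{a,b}$ has range $b$, and $\beta C_{0,1}=\beta\g+H$ with $H$ smooth. Let $\eta_{a,b}$ be the centered Gaussian field with covariance $\beta C_{a,b}$, and define
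\[
V(D,\phi)=2ze^{\beta\kappa/2}\int_D\cos(\chi*\phi),\qquad \Xi_{R,b}(z,\phi)=\E\,e^{V([0,R]^2,\phi+\eta_{0,b})}.
\]

\begin{lemma}\label{lem:IR}
For $z>0$ and $1\le b\le R$, we have $0\le\log\Xi_{R,b}(z,0)-\log\Xi_R(z)\le CR^2/b^2$.
\end{lemma}

\begin{proof}
Expand in charges. Each term of $\Xi_{R,b}(z,0)$ is positive and decreases with $b$. As $b\to\infty$, the charged terms vanish and the neutral ones tend to those of $\Xi_R(z)$. This gives the first inequality.

Since $V$ is real and even in $\phi$, the Cameron--Martin formula and $\cosh\ge1$ give
\[
\log\Xi_{R,b}(z,\phi)\ge\log\Xi_{R,b}(z,0)-C\int_{[-2b,R+2b]^2}\bigl(|\nabla\phi|^2+b^{-2}\phi^2\bigr).
\]
Here we cut $\phi$ off at scale $b$, away from the unit neighborhood of the box, and used $\widehat C_{0,b}\ge c\min(b^2,|k|^{-2})$. Take $\phi=\eta_{b,2b}$ and apply Jensen's inequality. Doubling $b$ thus costs at most $CR^2/b^2$, and we iterate until $b\ge R$. For the last step take $\phi=\eta_{b,b'}-2\pi\lfloor\eta_{b,b'}(0)/2\pi\rfloor$, which is allowed by periodicity. The expected cost is bounded uniformly in $b'$. Let $b'\to\infty$.
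\end{proof}

\section{A holomorphic renormalization map}\label{sec:RG}

\subsection{Polymer activities}
A \emph{block} $B$ is a closed unit square with integer corners, and $B^*$ is the concentric square of side $3$. A \emph{polymer} $X$ is a connected finite union of $|X|$ blocks. At most $C_0^n$ polymers with $n$ blocks contain a given block, and we set $\mathsf b=16C_0$. For smooth complex $\phi$, let
\[
\|\phi\|_X=\max_{|m|\le2}\sup_X|\partial^m\phi|,\qquad \mathsf Q_X(\phi)=\sum_{1\le|m|\le4}\int_X|\partial^m\phi|^2,\qquad G(X,\phi)=e^{\nu\mathsf Q_X(\phi)}.
\]
An \emph{activity} is a family $K(X,\phi)$, defined for $\|\operatorname{Im}\phi\|_X<1$. We require it to depend only on $\phi|_X$, continuously in $C^4(X)$, and to be holomorphic along complex lines. We also require invariance under $\phi\mapsto-\phi$, under $\phi\mapsto\phi+2\pi$, and under the symmetries of $\mathbb Z^2$. Let $\mathcal B$ be the Banach space of activities with
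\[
\|K\|=\sup_{X,\phi}\mathsf b^{|X|}\,|K(X,\phi)|/G(X,\phi)<\infty.
\]
From now on, \emph{even} and \emph{odd} activities refer to the involution $\phi\mapsto\phi+\pi$. For a square $\Lambda$, let $Z_K(\Lambda,\phi)=\sum_{\mathcal X}\prod_{X\in\mathcal X}K(X,\phi)$, summed over sets $\mathcal X$ of disjoint polymers in $\Lambda$. Write $\phi_L=\phi(\cdot/L)$ and $\eta=\eta_{1,L}$, and set
\[
K^{(q)}(X,\phi)=\langle e^{-iq\theta}K(X,\phi+\theta)\rangle_\theta,\qquad F_K(X)=\E K^{(0)}(X,\eta).
\]

\begin{prop}\label{prop:RG}
Let $\beta\ge4$. For $\nu$ small and $L$ a large integer, there is a holomorphic map $\T$ from a ball around $0$ in $\mathcal B$ into $\mathcal B$. It fixes $0$, commutes with the involution, and has the following properties.
\begin{enumerate}
\item If $\Lambda'=[-n,n]^2$ and $\Lambda=[-L(n-1),L(n-1)]^2$, then
\begin{equation}\label{eq:RG}
\E Z_K(\Lambda,\phi_L+\eta)=e^{\sum_{X\subset\Lambda}F_K(X)}Z_{\T K}(\Lambda',\phi).
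\end{equation}
\item On each of the even and odd subspaces, the spectrum of $D\T(0)$ in $\{|\mu|>\frac14\}$ is either empty or one simple eigenvalue. If $\beta>4$, it is empty on the odd subspace.
\end{enumerate}
\end{prop}

\begin{proof}
Constants in this proof do not depend on $L$.

\step{Step 1: the regulator}
For a finite union of blocks $X$, let $\bar X$ be the union of the squares $B^*$ such that $LB$ contains a block of $X$. Then $L\bar X$ contains the $L$-neighborhood of $X$, and $|\bar X|\le C(1+|X|/L)$ when $X$ is connected. We claim that, for $\nu$ small,
\begin{equation}\label{eq:reg}
\E G(X,\eta)^4\le2^{|X|},\qquad \E G(X,\phi_L+\eta)\le2^{|X|}G(\bar X,\phi).
\end{equation}
The function $(|k|^2+|k|^8)\widehat C_{1,L}$ is bounded in $L^1\cap L^\infty$. Relative to the covariance, $\mathsf Q_X$ therefore has norm at most $C$ and trace at most $C|X|$. This gives the first bound.

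For the second we may take $\phi$ real, because $G(X,\operatorname{Im}\phi_L)\le G(\bar X,\operatorname{Im}\phi)$. Let $\vartheta=(1-\operatorname{dist}(\cdot,X)/L)_+$. Then
\[
I\coloneqq\int_X\nabla\phi_L\cdot\nabla\eta=-\int\eta\,\operatorname{div}(\vartheta\nabla\phi_L)-\int_{X^c}\vartheta\nabla\phi_L\cdot\nabla\eta.
\]
Since $\widehat C_{1,L}\le C\min(L^2,|k|^{-2})$, we get $\operatorname{Var}I\le C\int_{L\bar X\setminus X}|\nabla\phi_L|^2+C\int_{\bar X}|\nabla^2\phi|^2$. Moreover,
\[
\mathsf Q_X(\phi_L+\eta)\le\int_X|\nabla\phi_L|^2+\frac2{L^2}\sum_{2\le|m|\le4}\int_{\bar X}|\partial^m\phi|^2+2\mathsf Q_X(\eta)+2I.
\]
By Cauchy--Schwarz, the last two terms contribute a factor at most $2^{|X|}e^{4\nu^2\operatorname{Var}I}$. The claim follows from the scale invariance of $\int|\nabla\phi|^2$.

\step{Step 2: the map}
For a polymer $U$, define
\[
\T K(U,\phi)=\sum_{\mathcal X,\mathcal Y}\E\prod_{X\in\mathcal X}K(X,\phi_L+\eta)\prod_{Y\in\mathcal Y}\bigl(e^{-F_K(Y)}-1\bigr).
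\]
Here $\mathcal X$ is a set of disjoint polymers, $\mathcal Y$ is any set of polymers, and the union of all the $\bar X$ and $\bar Y$ is $U$. To obtain \eqref{eq:RG}, expand $e^{-\sum F_K}$ and group the polymers by the components of this union. The expectation factorizes because $\eta$ has range $L$, and $X\subset\Lambda$ is equivalent to $\bar X\subset\Lambda'$.

For $L$ large, $(2\mathsf b)^{|\bar X|}\le C2^{|X|}$. By \eqref{eq:reg},
\[
\frac{\mathsf b^{|U|}|\T K(U,\phi)|}{G(U,\phi)}\le2^{-|U|}\exp\Bigl(C\|K\|\sum_{X\subset LU}(4/\mathsf b)^{|X|}\Bigr)\le2^{-|U|}e^{CL^2|U|\|K\|}\le1
\]
on a small ball. Each $\T K(U,\phi)$ is holomorphic in $K$, so this bound makes $\T$ holomorphic. Its derivative is
\begin{equation}\label{eq:lin}
(D\T(0)K)(U,\phi)=\sum_{X:\,\bar X=U}\bigl(\E K(X,\phi_L+\eta)-F_K(X)\bigr).
\end{equation}

Let $\|K\|=1$. By the same bounds, the polymers with $|X|>\log^2L$ contribute at most $L^{-1}$ to the norm of \eqref{eq:lin}. We now assume $|X|\le\log^2L$, so that $|U|\le16$, and write $\lesssim$ for bounds up to powers of $\log L$. Every estimate for a given $X$ carries a factor $(2/\mathsf b)^{|X|}$. We omit it; it makes the sum over shapes converge. Choose $x_0\in X$ covariantly under translations.

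\step{Step 3: charged sectors}
Let $k_q(\phi)=\E K^{(q)}(X,\phi+\eta)$. We claim that, for $\|\operatorname{Im}\phi\|_X\le\frac12$,
\begin{equation}\label{eq:charge}
|k_q(\phi)|\le m_qG(X,\phi)^2,\qquad m_0=1,\quad m_q=\bigl(CL^{-1}\log^3L\bigr)^{\beta(|q|-1/2)}\quad(q\ne0).
\end{equation}
The case $q=0$ follows from \eqref{eq:reg}. By symmetry, let $q>0$. Take a smooth probability density $\varrho$ at scale $r=\log^3L$ around $x_0$, and put $\psi=\beta C_{1,L}*\varrho$. Both $\psi(x_0)$ and $\int\varrho\psi$ equal $\beta\log(L/r)+O(1)$. The derivatives of $\psi$ of orders $1$ to $4$ are $O(1/r)$, so $\|\psi-\psi(x_0)\|_X<\frac12$. We have $K^{(q)}(X,\phi+c)=e^{iqc}K^{(q)}(X,\phi)$ for constant $c$. Shifting the contour of the Gaussian variable $\int\varrho\eta$ gives
\[
k_q(\phi)=e^{-q\psi(x_0)+\frac12\int\varrho\psi}\,\E\Bigl[e^{-i\int\varrho\eta}K^{(q)}\bigl(X,\phi+\eta+i(\psi-\psi(x_0))\bigr)\Bigr],
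\]
and \eqref{eq:charge} follows.

\step{Step 4: Taylor expansion}
Put $\phi'=\phi_L-\phi_L(x_0)$ and $\mathsf N=1+\mathsf Q_U(\phi)^{1/2}$. Then
\[
\E K(X,\phi_L+\eta)=\sum_qe^{iq\phi_L(x_0)}k_q(\phi').
\]
Let $\phi''$ be the linear part of $\phi'$ at $x_0$. By the Sobolev inequality, in the norm $\|\cdot\|_X+\mathsf Q_X^{1/2}$, the field $\phi'$ is $\lesssim\mathsf N/L$ and $\phi'-\phi''$ is $\lesssim\mathsf N/L^2$. Also $\|\operatorname{Im}\phi'\|_X\le\frac12$ and $G(X,\phi')^2\le G(U,\phi)^{1/2}$.

By \eqref{eq:charge}, the Taylor remainder of order $n\le4$ of $k_q$ at $\phi'$ is $\lesssim m_q(\mathsf N/L)^nG(U,\phi)^{1/2}$. Indeed, this is Cauchy's estimate if $\phi'$ has norm at most $\frac14$, and otherwise we bound each term separately. Powers of $\mathsf N$ are absorbed by the remaining $G(U,\phi)^{1/2}$. We use $n=4$ for $k_0$, which is invariant under $\phi\mapsto-\phi$, then $n=1$ for $k_{\pm1}$, and $n=0$ for the others. The summand in \eqref{eq:lin} is thus
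\begin{equation}\label{eq:summand}
\tfrac12D^2k_0(0)[\phi'',\phi'']+2k_1(0)\cos\phi_L(x_0),
\end{equation}
up to an error $\lesssim L^{-3}G(U,\phi)$.

\step{Step 5: the spectrum}
Each shape has $O(L^2)$ translates with $\bar X=U$. Those not contained in a single $LB$ number $\lesssim L$, and \eqref{eq:summand} is $\lesssim L^{-2}G(U,\phi)$ for each. For the others $U=B^*$, and we replace the Riemann sums by integrals. The resulting quadratic form is isotropic by lattice symmetry. Hence
\[
D\T(0)K=l_0(K)E_0+l_1(K)E_1+\mathsf RK,\qquad \|l_0\|\lesssim1,\quad\|l_1\|\lesssim L^{2-\beta/2},\quad\|\mathsf R\|\lesssim L^{-1}.
\]
Here $E_0(B^*,\phi)=\int_B\nabla\phi\cdot\nabla\phi$ and $E_1(B^*,\phi)=\int_B\cos\phi$, and both vanish on other polymers. The form $l_0$ vanishes on odd activities and $l_1$ on even ones.

In each sector, the spectrum in $\{|\mu|>\frac14\}$ consists, with multiplicities, of the zeros of $\mu-\sum_{n\ge0}\mu^{-n}l_i(\mathsf R^nE_i)$. For large $L$ the sum has a small Lipschitz constant there. So there is at most one zero, and it is simple. If $\beta>4$ and $i=1$, the sum itself is small and there is no zero.
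\end{proof}

\subsection{Observables and initial conditions}
Let $\phi$ be $\theta$ or $\theta+x_1$, with $\theta$ real. For small $\|K\|$, the weights $K(X,\phi)$ satisfy the Koteck\'y--Preiss condition \cite{KP}, so the cluster expansion of $\log Z_K$ converges uniformly. Cluster weights at $\theta+x_1$ become translation invariant after averaging over $\theta$. We thus obtain bounded holomorphic functions of $K$, which vanish at $0$:
\begin{gather*}
\Pi(K,\theta)=\lim_\Lambda|\Lambda|^{-1}\log Z_K(\Lambda,\theta),\qquad\bar\Pi(K)=\langle\Pi(K,\theta)\rangle_\theta,\qquad Y(K)=\langle\Pi(K,\theta)\cos\theta\rangle_\theta,\\
S(K)=2\bar\Pi(K)-2\lim_\Lambda|\Lambda|^{-1}\langle\log Z_K(\Lambda,\theta+x_1)\rangle_\theta,\\
\cE(K)=\sum_{X\supset B}\frac{F_K(X)}{|X|}+L^{-2}\bar\Pi(\T K)-\bar\Pi(K).
\end{gather*}
The involution changes the sign of $Y$ and preserves $\bar\Pi$, $S$ and $\cE$. We fix a ball on which they are all defined.

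The \emph{physical} and \emph{auxiliary} initial conditions are
\begin{align*}
K_0(z)(X,\phi)&=\sum_{\{B_i\}:\,\bigcup B_i^*=X}\E\prod_i\bigl(e^{V(B_i,\phi+\eta_{0,1})}-1\bigr),\\
\tilde K_0(s,z)(X,\phi)&=\prod_{B\subset X}\Bigl(\exp\int_B\bigl(-\tfrac s2\nabla\phi\cdot\nabla\phi+2z\cos\phi\bigr)-1\Bigr).
\end{align*}
For small $s$ and $z$, they are bounded by $2^{|X|}(C|z|)^{|X|/9}$ and $(C|s|+C|z|)^{|X|}G(X,\phi)$. They are therefore holomorphic with values in $\mathcal B$. As long as the orbit stays in the ball, set $K_j=\T^jK_0$ and
\begin{equation}\label{eq:Pj}
P_j=\bar\Pi(K_0)+\sum_{i<j}L^{-2i}\cE(K_i).
\end{equation}
Define $\tilde K_j$ and $\tilde P_j$ in the same way.

Up to a translation and a boundary layer, $Z_{K_0(z)}$ is $\Xi_{R,1}(z,\cdot)$. Iterating \eqref{eq:RG} shows that $R^{-2}\log\Xi_{R,L^j}(z,0)$ tends to $P_j+L^{-2j}(\Pi(K_j,0)-\bar\Pi(K_j))$ along suitable squares. By Lemma~\ref{lem:IR}, if $z>0$ and $K_0(z),\dots,K_j(z)$ lie in the ball, then
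\begin{equation}\label{eq:PPj}
|P(z)-P_j(z)|\le CL^{-2j}.
\end{equation}

For a potential $v$, let $\pi_{p,q}[v]$ be the Mayer coefficient of $p$ positive and $q$ negative charges. It is $1/(p!q!)$ times the integral, with one point fixed, of the sum over connected graphs of $\prod_{ij}(e^{-\sigma_i\sigma_jv(x_i-x_j)}-1)$.

\begin{lemma}\label{lem:Mayer}
Let $\delta=L^{-j}$, $v=\beta\chi_\delta*\chi_\delta*C_{0,1}$, $\tilde z=z\delta^{-2}e^{(\beta\kappa-v(0))/2}$ and $s=0$. As Taylor series,
\begin{gather*}
P_j=P_j|_{z=0}+\delta^2\sum_{p\ge1}\pi_{p,p}[v]\tilde z^{2p},\qquad Y(K_j)=\tilde z+\pi_{2,1}[v]\tilde z^3+O(z^5),\\
S(K_j)=s+2\tilde z^2\int(e^v-1)(1-\cos x_1)\dd x+O(z^4).
\end{gather*}
The same formulas hold for the auxiliary family, with $\tilde z=z\delta^{-2}e^{-v(0)/2}$ and $v=v_{s,\delta}$ given by
\[
\widehat v_{s,\delta}=\beta\widehat C_{\delta,1}\big/\bigl(1+s\beta|k|^2\widehat C_{\delta,1}\bigr).
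\]
\end{lemma}

\begin{proof}
Measure lengths in units of $L^j$. By \eqref{eq:RG}, up to the extracted constants, $Z_{K_j}$ is a Gaussian expectation of the exponential of the initial interaction. Each Taylor coefficient in $(s,z)$ of its logarithm is the integral of a cumulant of finite range, so only the bulk contributes. There, the chains of gradient vertices between charges sum to $v$. Closed chains depend neither on $z$ nor on $\phi$. Chains ending on the constant field $\nabla\phi$ integrate to zero, except for the isolated vertex $-\frac s2|\nabla\phi|^2$. What remains is the Mayer series with activities $\tilde ze^{\pm i\phi(x)}$. The averages over $\theta$ select the total charge.
\end{proof}

In the physical case $v=\beta\g_\delta+\chi_\delta*\chi_\delta*H$. Therefore
\begin{equation}\label{eq:first}
\tilde z=z\,\delta^{\beta/2-2}e^{-H(0)/2}(1+O(\delta^2)),\qquad \lim_{j\to\infty}[z^2]P_j=\cZ_\beta.
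\end{equation}

\section{The line of fixed points and convergence for \texorpdfstring{$\beta>4$}{beta>4}}\label{sec:line}

\begin{lemma}\label{lem:line}
There is an invariant splitting $\mathcal B=\mathcal N\oplus W$ such that $D\T(0)$ is the identity on $\mathcal N$. Its restriction $M$ to $W$ has norm at most $\frac13$ for an equivalent norm. If $\beta>4$, then $\mathcal N$ is spanned by an even vector $e_0$. If $\beta=4$, it is spanned by $e_0$ and an odd vector $e_1$ with $DY(0)e_1\ne0$.

Moreover, there is a holomorphic curve $K^*(s)$ of even fixed points, tangent to $e_0$, with $S(K^*(s))=s$. For small $s$, $\tilde K_j(s,0)\to K^*(s)$ exponentially fast.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Mayer}, $DS(0)D\T(0)^j\partial_s\tilde K_0=1$ for all $j$. So the even eigenvalue allowed by Proposition~\ref{prop:RG} exists and equals $1$, and $DS(0)e_0\ne0$. For $\beta=4$, \eqref{eq:first} shows that $DY(0)D\T(0)^j\partial_zK_0$ has a nonzero limit. This gives the same conclusion in the odd sector.

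On the even subspace, use as coordinates $S$ and the projection $w$ onto $W$. Along the orbit $\tilde K_j(s,0)$, the first coordinate equals $s$, by Lemma~\ref{lem:Mayer} and analytic continuation. The second obeys $w_{j+1}=\Psi(s,w_j)$, with $\|D_w\Psi\|\le\frac12$ and $\Psi(s,0)=O(s)$. By induction the orbit stays of size $O(s)$ on a fixed disc, and it converges exponentially.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:P} for $\beta>4$]
In the coordinates $K=K^*(s)+w$, the map satisfies $|s'-s|\le C\|w\|$ and $\|w'\|\le\frac12\|w\|$ near $0$. Hence $K_j(z)$ stays in the ball for all $j$, for $z$ in a fixed complex disc. The sums \eqref{eq:Pj} converge uniformly there. By \eqref{eq:PPj} and \eqref{eq:first}, the limit is an even holomorphic extension $P(z)=\cZ_\beta z^2+O(z^4)$.

The equation $zP'(z)=2\lambda^2$ has an odd holomorphic solution $z=\lambda/\sqrt{\cZ_\beta}+O(\lambda^3)$. By convexity it realizes the infimum in \eqref{eq:Leg}. Thus $f_\beta$ extends to an even holomorphic function that vanishes at $0$.
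\end{proof}

\section{Normal form at \texorpdfstring{$\beta=4$}{beta=4}}\label{sec:NF}
From now on $\T$ is the map for $\beta=4$.

\subsection{Unstable curves}
Put
\[
\beta_s=\frac4{1+8\pi s},\qquad x=16\pi s,\qquad\ve=2-\frac{\beta_s}2=\frac x{1+x/2}.
\]
Write $|k|^2\widehat v_{s,\delta}=2\pi\Upsilon(\mathsf m(\delta k)-\mathsf m(k))$, where $\Upsilon(m)=4m/(1+8\pi sm)$. This differs from $2\pi\Upsilon(\mathsf m(\delta k))$ by a radial Schwartz function that depends smoothly on $\delta\in[0,1]$. Newton's theorem then gives, for $\mathbf r\in\mathbb R^2$,
\begin{equation}\label{eq:vs}
v_{s,\delta}(\mathbf r)=-\frac{\beta_s}2\log(|\mathbf r|^2+\delta^2)+G_s\Bigl(\frac{\delta^2}{|\mathbf r|^2+\delta^2}\Bigr)+H_s(\mathbf r,\delta).
\end{equation}
The functions $G_s$ and $H_s$ are smooth, $G_s(0)=0$, and $v_{s,\delta}$ decays rapidly with all its derivatives. Everything is holomorphic in $s$ near $[0,\infty)$. We write $v_s=v_{s,0}=\beta_s\g+H_s$, so that $H_0=H$.

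Let $\mu(s)$ be the odd eigenvalue of $D\T(K^*(s))$ near $1$. Normalize its eigenvector $\psi_1(s)$ by
\[
DY(K^*(s))\psi_1(s)=Y_0(x)\coloneqq e^{-H_s(0)/2}/(4\pi).
\]
Since $\tilde K_j(s,0)$ converges exponentially, $\mu^{-j}[z]\tilde K_j\to c(s)\psi_1(s)$ uniformly for small $s$. By Lemma~\ref{lem:Mayer} and \eqref{eq:vs}, $L^{-\ve j}[z]Y(\tilde K_j)$ has a nonzero limit. Hence $c(0)\neq0$, and then
\[
\mu(s)=L^\ve.
\]

For small $s>0$, there is a unique formal series $U(u)=K^*(s)+u\psi_1(s)+\cdots$ with $\T U(u)=U(\mu u)$. Coefficient by coefficient,
\begin{equation}\label{eq:toU}
\tilde K_j(s,\mu^{-j}z)\longrightarrow U(c(s)z).
\end{equation}
Indeed, the coefficient of order $n\ge2$ obeys an affine recursion whose source is a polynomial in the lower ones. Its linear part tends to $\mu^{-n}D\T(K^*(s))$, which has spectral radius less than $1$. The same argument applies to any orbit of formal series whose coefficients of orders $0$ and $1$ converge in this way.

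The next lemma is proved in Appendix~\ref{app:B}. Let $\gamma(a)=\Gamma(a)/\Gamma(1-a)$.

\begin{lemma}\label{lem:coef}
As $\ve\downarrow0$,
\begin{equation}\label{eq:third}
\frac{[u^3]Y(U(u))}{Y_0(x)}=\frac1{4\ve^2}-\frac3{8\ve}+\frac{Y_0'(0)}{2\ve Y_0(0)}+O(1).
\end{equation}
If $\ve=1/p$ with $p$ a large integer, so that $\beta_s=4-\frac2p$, then
\begin{equation}\label{eq:res}
[u^{2p}]\cE(U(u))=\frac{2\pi h\,V_p}{(4\pi)^{2p}},\qquad V_p=\frac{\Gamma(p-\frac12)^2}{\pi^3p\,\Gamma(p)^2}\Bigl(\pi\gamma\bigl(\tfrac1{2p}\bigr)\Bigr)^{2p}.
\end{equation}
\end{lemma}

\subsection{The model flow}
Let $\Phi_\ell$ be the flow of
\begin{equation}\label{eq:model}
\dot x=\frac{y^2}{1+x/2},\qquad\dot y=\frac{xy}{1+x/2}.
\end{equation}
Put $y_\pm=y\pm x$. The product $y_+y_-$ is conserved. Let $\tau(x,y)$ be the blow-up time of \eqref{eq:KT}. For $|y_-|<|y_+|$ it is the holomorphic function
\[
\tau=\frac2{y_+}\sum_{k\ge0}\frac{(-y_-/y_+)^k}{2k+1}.
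\]
The function $\Theta=-\tau+\frac12\log y$ increases at unit speed along \eqref{eq:model}.

The unstable curve of a fixed point $(x,0)$ with $x>0$ is
\begin{equation}\label{eq:Ustar}
U_*(u)=\Bigl(x\,\frac{1+v^2}{1-v^2},\ \frac{2xv}{1-v^2}\Bigr),\qquad u=2xv(1-v^2)^{-\ve/2}.
\end{equation}
It satisfies $\Phi_\ell U_*(u)=U_*(e^{\ve\ell}u)$ and $\Theta(U_*(u))=\frac1\ve\log\frac u{2x}+\frac12\log(2x)$. Its expansion is $(x+x_2^*u^2+\cdots,\ u+y_3^*u^3+\cdots)$, where
\begin{equation}\label{eq:star}
x_2^*=\frac1{2\ve}-\frac14,\qquad y_3^*=\frac{(1-\ve/2)^3}{4\ve^2}.
\end{equation}

\begin{prop}[Normal form]\label{prop:NF}
There are holomorphic coordinates $(x,y,w)\in\mathbb C^2\times W$ near $0$, in which $K^*(s)=(16\pi s,0,0)$ and $\psi_1=\partial_y$, such that $\T$ takes the form
\begin{equation}\label{eq:NF}
\begin{aligned}
(x',y')&=\Phi_h(x,y)+\bigl(O(|y|^2\|K\|^2),\,O(|y|^3\|K\|)\bigr)+O(\|K\|\|w\|),\\
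w'&=Mw+O(|y|^4+\|K\|\|w\|).
\end{aligned}
\end{equation}
The involution preserves $x$ and reverses $y$. With $\ell_*=\log r_\chi+\frac14$, the physical orbit satisfies
\begin{equation}\label{eq:init}
[z]y(K_j)=4\pi,\qquad[z^2]x(K_j)=16\pi^2(jh-\ell_*)+o(1)\quad\text{as }j\to\infty.
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: preliminary coordinates}
Write $K=K^*(s)+y\psi_1+y^2\psi_2+y^3\psi_3+w$ with $x=16\pi s$. We choose $\psi_2(s)$ even and $\psi_3(s)$ odd in $W$, so as to cancel the terms $y^2$ and $y^3$ in $w'$. This requires inverting $\mu^k-M+O(s)$, which is possible. The second line of \eqref{eq:NF} follows. By parity, up to $O(\|K\|\|w\|)$,
\[
x'=x+a(x)y^2+O(y^4),\qquad y'=\mu y+d(x)y^3+O(y^5).
\]
On $U(u)$ we have $w=O(u^4)$, and the coefficients analogous to \eqref{eq:star} are
\begin{equation}\label{eq:x2y3}
x_2=\frac a{\mu^2-1},\qquad y_3=\frac{x_2\,\partial_x\mu+d}{\mu^3-\mu}.
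\end{equation}
The map $\Phi_h$ has the same form, with the same $\mu$ and some coefficients $a_*,d_*$. It therefore suffices to arrange that $a-a_*=O(x^2)$ and $d-d_*=O(x)$.

\step{Step 2: second order}
At $w=0$ we have $S=x/(16\pi)+S_2y^2+O(|x||y|^2+|y|^4)$ for some constant $S_2$. Let
\[
\mathcal F=\int\Bigl(2e^{-H(0)}(e^{v_0}-1)(1-\cos\mathbf r_1)-\mathbf r_1^2|\mathbf r|^{-4}\mathbf 1_{|\mathbf r|<1}\Bigr)\dd\mathbf r,
\]
which converges absolutely. Replacing $x$ by $x+\sigma y^2$ preserves the form found in Step~1. We choose the constant $\sigma$ so that $\mathcal F/\pi-16\pi S_2=-\frac14$.

By Lemma~\ref{lem:Mayer}, \eqref{eq:first} and \eqref{eq:toU},
\[
16\pi^2[u^2]S(U(u))=\frac\pi{2\ve}+\mathcal F+o(1),\qquad[z^2]S(K_j)=\pi(jh-\log r_\chi)+\mathcal F+o(1),
\]
as $\ve\downarrow0$ and $j\to\infty$ respectively. The first identity gives $x_2=x_2^*+o(1)$. Since $x_2$ is meromorphic, $x_2-x_2^*=O(x)$, and so $a-a_*=O(x^2)$.

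For the physical orbit, $[z]y(K_j)$ is constant, while $[z]w(K_j)$ and $[z^2]w(K_j)$ decay exponentially. Thus \eqref{eq:first} gives $[z]y(K_j)=4\pi$. The second identity above then gives \eqref{eq:init}.

\step{Step 3: third order}
At $w=0$ we have $Y=Y_0(x)y+O(y^3)$, so $[u^3]Y(U(u))=Y_0y_3+Y_0'x_2+O(1)$. Comparing with \eqref{eq:third} and \eqref{eq:star} gives $y_3=y_3^*+O(1)$. By \eqref{eq:x2y3}, $d-d_*=O(x)$.
\end{proof}

\section{Large-order asymptotics}\label{sec:large}

\subsection{A common scaling limit}
We consider two families $\cK_\ell(\zeta)$, indexed by a large parameter $\ell$.
\begin{itemize}
\item[(a)] \emph{Physical orbits:} $\ell=jh$, $z=\zeta/(8\ell)$, $\cK_\ell(\zeta)=K_j(z)$, and
\[
t(\zeta)=\ell-\ell_*-\frac1{8z}+\frac12\log(4\pi z).
\]
\item[(b)] \emph{Unstable curves:} $\ell=1/\ve$, $u=2x\zeta$, $\cK_\ell(\zeta)=U(u)$, and
\[
t(\zeta)=\ell\log\zeta+\frac12\log(2x).
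\]
\end{itemize}
Near $\zeta=1$, the number $t(\zeta)$ is the value of $\Theta$ on the corresponding model orbit, namely $\Phi_{\ell-\ell_*}(0,4\pi z)$ or $U_*(u)$. In both cases $t(1)=O(\log\ell)$ and $t'(\zeta)=\ell(1+O(|\zeta-1|+\ell^{-1}))$. Given $t_0$, let $\zeta_\ell=1+O(\ell^{-1}\log\ell)$ be the real solution of $t(\zeta_\ell)=-t_0$. Define
\[
\mathcal D_\ell(r)=\{\zeta:|\zeta|<\zeta_\ell+r/\ell+\alpha|\operatorname{Im}\zeta|\}.
\]

\begin{prop}\label{prop:limit}
There are $t_0,\alpha>0$ such that the following holds for both families. For large $\ell$, the function $\cK_\ell$ is holomorphic on $\mathcal D_\ell(3)$, the orbit leading to it stays in the ball, and
\begin{equation}\label{eq:bound}
|\cE(\cK_\ell(\zeta))|\le C/(1+\ell|\zeta^2-\zeta_\ell^2|).
\end{equation}
Moreover, locally uniformly in $\operatorname{Re}\omega<1$,
\begin{equation}\label{eq:limit}
\cE\bigl(\cK_\ell(\zeta_\ell e^{\omega/\ell})\bigr)\longrightarrow\cE_\infty(\omega)\qquad\text{as }\ell\to\infty,
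\end{equation}
with the same function $\cE_\infty$ for \textup{(a)} and \textup{(b)}.
\end{prop}

\begin{proof}
We say that an orbit \emph{tracks} the model if $(x,y)$ differs from the model orbit by $o(\ell^{-2})$ and $\|w\|=O(\ell^{-4})$, uniformly in $\zeta$.

\step{Step 1: the start of the physical orbit}
In an adapted norm, $\|\T K\|\le\|K\|+C\|K\|^2$. Hence
\begin{equation}\label{eq:crude}
\|K_k(z)\|\le C|z|,\qquad\|w(K_k(z))\|\le C(2^{-k}|z|+|z|^4)\qquad\text{for }|z|\le c/(k+1).
\end{equation}
Take $k=\lceil\log^2\ell\rceil$ and $z=O(1/\ell)$. By parity and Cauchy's estimate, the Taylor terms of $(x,y)$ beyond those in \eqref{eq:init} are $O(k^3\ell^{-3})$. The same is true for the model. So the orbit tracks the model at step $k$.

\step{Step 2: the start of the unstable curve}
Let $|u|\le c\ve$ with $c$ small, and let $u_k=\mu^{k-n}u$ for $0\le k\le n$. Iterate $\T$ from $(U_*(u_0),0)$. Let $d_k$ be the error in $x$, and $r_k$ the error in $\log y$, relative to $U_*(u_k)$. As long as $d_k,r_k\le\ve^2$, \eqref{eq:NF} gives
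\[
\|w_k\|\le C|u_k|^4,\qquad d_{k+1}\le d_k+C\ve^2|u_k|^2,\qquad r_{k+1}\le r_k+Cd_k+C\ve|u_k|^2.
\]
Since $\sum_{i<k}|u_i|^2\le C|u_k|^2/\ve$, we get $d_k\le C\ve|u_k|^2$ and $r_k\le C|u_k|^2$. This closes the induction for small $c$.

The $n$-th iterate is thus holomorphic in $u$ and tracks the model, with error $O(\ve^3)$. Its Taylor coefficients converge to those of $U$, as in \eqref{eq:toU}. Hence $U$ converges for $|u|<c\ve$ and tracks the model there. We extend it by $U(\mu u)=\T U(u)$.

\step{Step 3: away from blow-up}
Consider the model orbit at time $\sigma\ell$ before its end, multiplied by $\ell$. As $\ell\to\infty$ it converges to a solution of \eqref{eq:KT}, namely
\[
\text{(a)}\ \ \tfrac{\pi\zeta}2\,(\tan,\sec)\bigl(\tfrac{\pi\zeta}2(1-\sigma)\bigr),\qquad\text{(b)}\ \ \Bigl(\frac{1+v^2}{1-v^2},\frac{2v}{1-v^2}\Bigr)\ \text{ with }v=\zeta e^{-\sigma}.
\]
While this solution stays in a fixed bounded set, tracking persists. Indeed, there are $O(\ell)$ steps, each with error $O(\ell^{-4})$ and Lipschitz constant $1+O(1/\ell)$.

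Fix constants $\alpha\ll\alpha_1\ll\alpha_0\ll1$. If $\zeta\in\mathcal D_\ell(3)$ is at distance at least $\alpha_1$ from $\pm1$, tracking holds to the end and $\|\cK_\ell\|\le C/\ell$. By symmetry it remains to treat $|\zeta-1|<\alpha_1$. There, tracking holds until $\sigma=\alpha_0$.

\step{Step 4: near blow-up}
Let $t=t(\zeta)-mh$ denote the model time $m$ steps before the end. For the remaining steps,
\[
|t|\le2\alpha_0\ell,\qquad\operatorname{Re}t\le|\operatorname{Im}t|-t_0/2.
\]
The second bound implies $\sum_{i\ge0}|t-ih|^{-n}\le C|t|^{1-n}$ for $n\ge2$. We prove by induction that
\begin{equation}\label{eq:ind}
|y_+t+2|\le\tfrac14,\qquad|y_-|\le\tfrac14|y_+|,\qquad\|w\|\le|y_+|^{7/2}.
\end{equation}
This holds at $\sigma=\alpha_0$ by Step~3. Under \eqref{eq:ind}, \eqref{eq:NF} gives $(x',y')=\Phi_h(x,y)+O(|t|^{-4})$. So one step changes $\Theta$ by $h+O(|t|^{-2})$, and changes $y_+y_-$ by $O(|t|^{-5})$. Summing, we find at the next step
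\begin{equation}\label{eq:Theta}
\Theta=t+O(|t|^{-1})+o(1),\qquad|y_+y_-|\le C\ell^{-2}+C|t|^{-4}.
\end{equation}
At that step $|y_+|$ is still comparable to $1/|t|$, so $|y_-/y_+|\le C\alpha_0^2+Ct_0^{-2}$. The formula for $\Theta$ then restores the first bound in \eqref{eq:ind} if $t_0$ is large. The third follows from $\|w'\|\le\frac12\|w\|+C|y_+|^4$. Thus $\|K\|\le C/|t|$ throughout, which proves \eqref{eq:bound}.

\step{Step 5: uniqueness of the limit}
Use the variables $\xi=-2/y_+$, $\mathsf q=\xi^2y_-$ and $\mathsf w=\xi^3w$. For large $|\xi|$ and $|\mathsf q|,\|\mathsf w\|<1$, \eqref{eq:NF} reads
\[
\xi'=\xi+h+\frac{h(1-\mathsf q)}{2\xi}+O(\xi^{-2}),\quad\mathsf q'=\Bigl(1+\frac{3h}\xi\Bigr)\mathsf q+O(\xi^{-2}),\quad\mathsf w'=M\mathsf w+O(\xi^{-1}).
\]
The errors are holomorphic. On a smaller region, their derivatives in $\mathsf q$ and $\mathsf w$ obey the same bounds, and those in $\xi$ gain a factor $1/\xi$. Within bounded distance of the negative $\xi$-axis, the map therefore has Lipschitz constant $1+O(\xi^{-2})$ for the norm $|\Delta\xi|+|\Delta\mathsf q|+c\|\Delta\mathsf w\|$, if $c$ is small.

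Fix a real $\omega<1$. Take two members of either family at $\zeta=\zeta_\ell e^{\omega/\ell}$, and go back $m$ steps. Both model times are $\omega-t_0-mh+o(1)$. By \eqref{eq:ind} and \eqref{eq:Theta}, both points have
\[
\mathsf q=O(m^{-1})+o(1),\qquad\mathsf w=O(m^{-1/2}),\qquad\xi-\tfrac12\log(-\xi)=t+O(m^{-1})+o(1).
\]
Their distance is thus $O(m^{-1/2})+o(1)$. The product of the Lipschitz constants over the last $m$ steps is bounded. Let the two values of $\ell$ tend to infinity, and then let $m\to\infty$. This shows that the two families have one and the same limit. Vitali's theorem extends the convergence to complex $\omega$.
\end{proof}

\begin{lemma}\label{lem:Cauchy}
Let $F_\ell$ be even and holomorphic on $\mathcal D_\ell(1)$, and let it satisfy \eqref{eq:bound} and \eqref{eq:limit} in place of $\cE\circ\cK_\ell$. Then
\[
n\zeta_\ell^n|[\zeta^n]F_\ell|\le C,\qquad\sum_{n\ge0}\zeta_\ell^n|[\zeta^n]F_\ell|\le C.
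\]
If $n$ is even, $\ell\to\infty$ and $n/\ell\to2$, then
\[
n\zeta_\ell^n\,[\zeta^n]F_\ell\longrightarrow\mathcal H\coloneqq\frac{2h}{\pi^2}\,e^{1-2\gamma_E-2t_0}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\zeta_\ell e^{\omega/\ell}$. By \eqref{eq:bound} and Cauchy's estimate, $|\partial_\omega F_\ell|\le C(1+|\omega|)^{-2}$ for $\omega\in i[-\frac{\pi\ell}2,\frac{\pi\ell}2]$. For even $n$, integration by parts in Cauchy's formula gives
\[
n\zeta_\ell^n[\zeta^n]F_\ell=\frac1{\pi i}\int_{-i\pi\ell/2}^{i\pi\ell/2}e^{-n\omega/\ell}\,\partial_\omega F_\ell\dd\omega.
\]
This proves the first bound. The second is Hardy's inequality, since $F_\ell'$ is bounded in $L^1$ of the circle. By dominated convergence, the limit is $\frac1{\pi i}\int_{i\mathbb R}e^{-2\omega}\cE_\infty'(\omega)\dd\omega$, which does not depend on $F_\ell$.

We evaluate it on family (b), with $\ell=p$ and $n=2p$. There $\zeta_\ell^{2p}=e^{-2t_0}/(2x)$ and $x=(p-\frac12)^{-1}$. By \eqref{eq:res},
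\[
n\zeta_\ell^n[\zeta^n]\cE(\cK_\ell)=\frac px\,e^{-2t_0}\Bigl(\frac x{2\pi}\Bigr)^{2p}2\pi h\,V_p.
\]
Finally, $(px)^{2p}\to e$ and $V_p\sim\pi^{-3}p^{-2}(2\pi p)^{2p}e^{-2\gamma_E}$.
\end{proof}

\subsection{Proof of the main theorems at \texorpdfstring{$\beta=4$}{beta=4}}
We use family (a), with $j\ge j_0$ large.

\begin{proof}[Proof of Theorem~\ref{thm:main}, items (2) and (3)]
\step{Step 1: Legendre transform}
For $\theta\in[0,1]$, let $P_{j,\theta}=P_j+\theta L^{-2j}\cE(K_j)$. In \eqref{eq:Pj}, estimate the terms with $i\le\sqrt j$ by \eqref{eq:crude}. The others are $O(L^{-2\sqrt j})$. With \eqref{eq:first} and Cauchy's estimates we obtain, for $8\ell z\in\mathcal D_\ell(2)$,
\begin{equation}\label{eq:convex}
(z\partial_z)^mP_{j,\theta}(z)=2^m\cZ_4z^2(1+O(j^{-2})),\qquad m=1,2.
\end{equation}
By Rouch\'e's theorem, the equation $zP_{j,\theta}'(z)=2\lambda^2$ has an odd holomorphic solution
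\[
z_{j,\theta}(\lambda)=\frac\lambda{4A}(1+O(j^{-2}))\qquad\text{for }\zeta=2\ell\lambda/A\in\mathcal D_\ell(1).
\]
Write the critical value of $P_j(z)-2\lambda^2\log z$ as $\lambda^2(1-2\log\lambda+\log\cZ_4+f^{(j)}(\lambda))$. Then $f^{(j)}$ is even and holomorphic, and $f^{(j)}(0)\to0$. Differentiating the critical value in $\theta$ gives
\[
\lambda^2\bigl(f^{(j+1)}-f^{(j)}\bigr)=L^{-2j}D_j,\qquad D_j(\lambda)=\int_0^1\cE\bigl(K_j(z_{j,\theta}(\lambda))\bigr)\dd\theta.
\]
The factor $1+O(j^{-2})$ shifts $\omega$ by $O(1/j)$. Hence Lemma~\ref{lem:Cauchy} applies to $D_j$ as a function of $\zeta$. Let $\lambda_j=A\zeta_\ell/(2\ell)$ be the corresponding radius.

\step{Step 2: the coefficients}
Set $m_j=A/\lambda_j$. The equation $t(\zeta_\ell)=-t_0$ says that
\[
L^{-2j}=\pi e^{2t_0-2\ell_*}e^{-m_j}/m_j.
\]
In particular $m_j$ increases, and $m_{j+1}-m_j\to2h$. Comparison with the Gamma integral gives
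\begin{equation}\label{eq:Sigma}
\Sigma_n\coloneqq\sum_{j\ge j_0}L^{-2j}\lambda_j^{-n}\sim\frac\pi{2h}\,e^{2t_0-2\ell_*}(n-1)!\,A^{-n}.
\end{equation}
This sum is concentrated on $m_j/n\to1$, that is, on $n/\ell\to2$. For $n=2k+2$, define
\[
a_k=\lim_{j\to\infty}[\lambda^{2k}]f^{(j)}=[\lambda^{2k}]f^{(j_0)}+\sum_{j\ge j_0}L^{-2j}[\lambda^n]D_j.
\]
The first term is $O(C^k)$. By Lemma~\ref{lem:Cauchy},
\[
a_k\sim\frac{\mathcal H\Sigma_n}n\sim\frac{e^{1-2\gamma_E-2\ell_*}}\pi\,(2k)!\,A^{-2k-2}.
\]
Since $\ell_*=\log r_\chi+\frac14$, this is item (3).

\step{Step 3: the remainder}
For small $\lambda>0$, choose $J$ with $\lambda_{J+1}<\lambda\le\lambda_J$, and put $z_*=z_{J,0}(\lambda)$. By \eqref{eq:convex}, the values of $P_J-2\lambda^2\log z$ at $z_*(1\pm J^{-2})$ exceed its value at $z_*$ by at least $cJ^{-6}$. By \eqref{eq:PPj} and convexity, the infimum in \eqref{eq:Leg} is attained between these two points. Therefore
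\[
\lambda^2f_4(\lambda)=\lambda^2f^{(j_0)}(\lambda)+\sum_{j_0\le j<J}L^{-2j}D_j(\lambda)+O(L^{-2J}).
\]
Let $n=2p+2$, and subtract $\sum_{k<p}a_k\lambda^{2k+2}$. We apply the second bound of Lemma~\ref{lem:Cauchy}. For $j<J$, it bounds the Taylor remainder of order $n$ of $D_j$ by $C(\lambda/\lambda_j)^n$. For $j>J$, it gives the same bound for the Taylor polynomial of degree less than $n$. The term $j=J$ and the error are $O(L^{-2J})$, which is at most $CL^{-2J-2}(\lambda/\lambda_{J+1})^n$. The remainder of $\lambda^2f^{(j_0)}$ is at most $(C\lambda)^n$. The total is at most $C\Sigma_n\lambda^n$, and \eqref{eq:Sigma} gives item (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P} for $\beta=4$]
Repeat Steps 2 and 3 with $\cE(K_j(z))$ in place of $D_j$, with $\frac14$ in place of $A$, and with $n=2k$ or $n=2p$. Use \eqref{eq:PPj} directly.
\end{proof}

\appendix
\section{The Coulomb integral at a multipole threshold}\label{app:A}

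\subsection{Analytic continuation}
Consider finitely many points on the Riemann sphere. Some are fixed and distinct, including $\infty$, and the others are integrated with the spherical measure. The integrand is $\prod_{i<j}d(x_i,x_j)^{2s_{ij}}$, where $d$ is the chordal distance. Planar integrals of $\prod|x_i-x_j|^{2s_{ij}}$ correspond to the case where the exponents at each integrated point sum to $-2$. This condition determines the exponents at $\infty$.

A \emph{cluster} is a set $\mathcal C$ of at least two points, at most one of them fixed. Its \emph{degree} is $|\mathcal C|-1+\sum_{i<j\in\mathcal C}s_{ij}$. After blowing up the partial diagonals \cite{FM}, the integrand is locally $\prod_{\mathcal C}|t_{\mathcal C}|^{2\deg\mathcal C-2}$ times a smooth function that is entire in the exponents. So the integral converges when all degrees have positive real part. The integrand extends meromorphically as a distribution, with at most simple poles along $\deg\mathcal C\in\{0,-1,\dots\}$ for each cluster; see also \cite{BVZ}.

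All integrals in this appendix are understood in this sense. An affine family of exponents is \emph{admissible} if no degree is identically a nonpositive integer on it.

We use the following \emph{substitution rule}: an identity between admissible inner integrals may be inserted into an outer integral, provided both resulting integrals are admissible. To see this, leave the outer exponents free. The difference of the two sides, as a distribution in the outer points, is supported where two of those points meet or one meets a fixed point. It has finite order, locally uniformly in the exponents. It therefore vanishes once all outer exponents are raised by a large integer. By analytic continuation it vanishes identically, and we may then restrict the exponents.

\subsection{Duality and reflection}
For tuples $y=(y_1,\dots,y_n)$ and $t$, write
\[
\Delta(y)=\prod_{i<j}|y_i-y_j|^2,\quad(y|t)=\prod_{i,k}|y_i-t_k|^2,\quad[y]=(y|0),\quad\int_n\dd y=\int\Delta(y)\frac{\prod\mathrm d^2y_i}{\pi^nn!}.
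\]

\begin{lemma}[{\cite{BF}, \cite[(1.13)]{FL}}]\label{lem:dual}
For $n+m+1$ distinct points $t_j$ and $b=\sum_ja_j-m$,
\[
\int_n\dd y\prod_j(y|t_j)^{a_j-1}=\frac{\prod_j\gamma(a_j)}{\gamma(b)}\prod_{j<k}|t_j-t_k|^{2(a_j+a_k-1)}\int_m\dd u\prod_j(u|t_j)^{-a_j}.
\]
\end{lemma}

\begin{proof}
We may assume $a_j,b\in(0,1)$. The measure $\mathrm dy$ is Lebesgue measure, divided by $\pi^n$, on monic polynomials $Q$ of degree $n$. Write
\[
|Q(t_j)|^{2a_j-2}=\Gamma(1-a_j)^{-1}\int_0^\infty\tau_j^{-a_j}e^{-\tau_j|Q(t_j)|^2}\dd\tau_j.
\]
The Gaussian integral over $Q$ equals $e^{-\mathsf H_{n+1}/\mathsf H_n}/\mathsf H_n$, where $\mathsf H_k(\tau)=\sum_{|I|=k}\Delta(t_I)\prod_{j\in I}\tau_j$ is a Gram determinant. Integrating out the common scale of the $\tau_j$, the left-hand side becomes
\[
\frac{\Gamma(1-b)}{\prod\Gamma(1-a_j)}\int\prod_j\tau_j^{1-a_j}\,\mathsf H_{n+1}^{b-1}\mathsf H_n^{-b},
\]
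with respect to $\prod\mathrm d\tau_j/\tau_j$ modulo scaling. Substitute $1/\tau_j=\tau_j'\prod_{k\ne j}|t_j-t_k|^2$. Then $\mathsf H_k(\tau)=\mathsf H_{n+m+1-k}(\tau')/(\Delta(t)\prod\tau_j')$. This produces the same representation for the right-hand side, with $(n,a_j,b)$ replaced by $(m,1-a_j,1-b)$.
\end{proof}

For $M=n+n'$ nonzero points $t_k$, set
\[
J_n(t;a)=\int_n\dd y\,\Delta(y)^{2g-1}[y]^{a-1}(y|t)^{-g},\qquad\varphi(a)=\frac{\gamma(a)\gamma(g-a)}{\gamma(g)}.
\]

\begin{lemma}[Reflection]\label{lem:refl}
As meromorphic functions of $(g,a)$,
\[
J_n(t;a)=C_{n,n'}(a)\,[t]^{a-g}J_{n'}(t;2g-a),\qquad C_{n,n'}(a)=\frac{\prod_{k=0}^{n-1}\varphi(a+kg)}{\prod_{k=n-n'}^{n-1}\varphi(a+kg)}.
\]
This also holds when the points $t_k$ coincide in pairs.
\end{lemma}

\begin{proof}
\step{Step 1: two recursions}
By Lemma~\ref{lem:dual} with $m=0$,
\begin{align*}
\Delta(y)^{2g-1}&=\frac{\gamma(ng)}{\gamma(g)^n}\int_{n-1}\dd v\,(v|y)^{g-1},\\
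\Delta(y)^{2g-1}[y]^{a-1}&=\frac{\gamma(a+(n-1)g)}{\gamma(g)^n\gamma(a-g)}\int_n\dd v\,(v|y)^{g-1}[v]^{a-g-1}.
\end{align*}
Insert either formula into $J_n$, and apply Lemma~\ref{lem:dual} to the integral over $y$, with $m=M-1$. Write $\mathcal IF=\gamma(g)^{-M}\Delta(t)^{1-2g}\int_{M-1}\dd u\,(u|t)^{g-1}F(u)$. We obtain
\begin{align}
J_n(t;a)&=\frac{\gamma(ng)\gamma(a)\gamma((n'+1)g-a)}{\gamma(g)}\,[t]^{a-g}\,\mathcal I\bigl([u]^{-a}J_{n-1}(u;a+g)\bigr)&&(n\ge1),\label{eq:R1}\\
J_n(t;a)&=\frac{\gamma(n'g)\gamma(a+(n-1)g)}{\gamma(a-g)}\,\mathcal I\bigl(J_n(u;a-g)\bigr)&&(n'\ge1).\label{eq:R2}
\end{align}

\step{Step 2: admissibility}
In $J_n$, the clusters containing $0$ or $\infty$ have a degree that depends on $a$. The others have positive degree at $g=0$.

There are four intermediate integrals: over $(y,v)$ and over $(u,v)$, first for \eqref{eq:R1} and then for \eqref{eq:R2}. Consider a cluster with $k$ points $y$ or $u$, and $k'$ points $v$. If it avoids $\infty$, take $g=\frac12$, with $a=\frac12$ for \eqref{eq:R1} and $a=1$ for \eqref{eq:R2}. The exponents are then $1$ within a species and at least $-\frac12$ otherwise. So the degree is at least $\frac12(k^2-kk'+k'^2)>0$.

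If the cluster contains $\infty$, its degree depends on $a$, except when $k=0$, $k=k'$, $k'=0$ and $k'=0$ in the four integrals respectively. In these cases the coefficient of $g$ is $-nk'$, $-nk$, $n'k$ and $-n'k$, which is not zero.

\step{Step 3: induction on $M$}
Since $\varphi(g-a)=\varphi(a)$, we have $C_{n,n'}(a)C_{n',n}(2g-a)=1$. So we may assume $n\ge1$. Insert the induction hypothesis
\[
[u]^{-a}J_{n-1}(u;a+g)=C_{n-1,n'}(a+g)J_{n'}(u;g-a)
\]
into \eqref{eq:R1}, and compare with \eqref{eq:R2} for $J_{n'}(t;2g-a)$. The resulting constant is $\varphi(a)C_{n-1,n'}(a+g)=C_{n,n'}(a)$.

\step{Step 4: merging points}
Take $g>0$ small and $a$ generic. By a partition of unity, separate the variables near $0$ or $\infty$ from the others. Locally, the integrand is the product of three factors. The first is a distribution in the former variables, independent of $t$. The second is a smooth function. The third is a function of the other variables, which depends continuously on $t$ in $L^1$ even when the $t_k$ merge in pairs. The identity therefore passes to the limit.
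\end{proof}

\subsection{Evaluation}

\begin{prop}\label{prop:V}
Let $p\ge2$ and $\beta=4-\frac2p$. Take $p$ charges of each sign, two of them fixed at $0$ and $1$. Then the following integral is regular at these exponents, and
\[
\frac1{p!^2}\int_{\mathbb C^{2p-2}}\prod_{i<j}|x_i-x_j|^{\beta\sigma_i\sigma_j}=V_p.
\]
\end{prop}

\begin{proof}
Put $g=\beta/4=1-\frac1{2p}$. A set of $k$ charges with total charge $q$, where $2\le k<2p$, has degree $\frac k{2p}+gq^2-1$. This lies in $(-1,0)$ if $q=0$, and is positive otherwise. A cluster containing $\infty$ has the degree of its complement. This proves regularity.

Now let $(g,\delta)$ be free. For $m$ points $x$ and $m+1$ points $y$, define
\[
W_m=\int_m\dd x\int_{m+1}\dd y\,\bigl(\Delta(x)\Delta(y)\bigr)^{2g-1}(x|y)^{-2g}\,[x]^{2g+(m+1)\delta-1}[y]^{-m\delta-1}.
\]
The integrand, with its measure, is invariant under $\mathbb C^*$. It is understood that one point is fixed at $1$ and its $\mathrm d^2$ omitted, so that $W_0=1/\pi$. The choice of this point is irrelevant. Indeed, that is a change of variables for general scale-invariant exponents near equal ones, where the integral converges, and it extends by continuation.

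The family $W_m$ is admissible. Clusters avoiding $0$ and $\infty$ have positive degree at $g=0$. For the others, the coefficient of $\delta$ is $\pm(k(m+1)-k'm)$ with $(k,k')\ne(0,0),(m,m+1)$, which is not zero.

Fix $x_1=1$. Apply Lemma~\ref{lem:refl} to the integral over $y$, with $t=(x,x)$, $(n,n')=(m+1,m-1)$ and $a=-m\delta$. The result is $W_{m-1}$ with the species exchanged. Since $\gamma(a)\gamma(-a)=-a^{-2}$,
\[
W_m=-\frac{\gamma(g+m\delta)\gamma(g-m\delta)}{(m\delta)^2\gamma(g)^2}\,W_{m-1}.
\]
Set $g=1-\frac1{2p}$ and $\delta=\frac1p$. By $\gamma(1+a)=-a^2\gamma(a)$ and $\gamma(1-a)=1/\gamma(a)$, the factor becomes
\[
\Bigl(\frac{2m-1}{2m}\Bigr)^2\gamma\bigl(\tfrac1{2p}\bigr)^2\,\frac{\gamma(\frac{2m-1}{2p})}{\gamma(\frac{2m+1}{2p})}.
\]
The product over $1\le m\le p-1$ telescopes, and gives
\[
W_{p-1}=\frac{\Gamma(p-\frac12)^2}{\pi^2\,\Gamma(p)^2}\,\gamma\bigl(\tfrac1{2p}\bigr)^{2p}.
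\]
At these parameters, the exponents of $[x]$ and $[y]$ in $W_{p-1}$ are $2g$ and $-2g$. The origin thus acts as the $p$-th positive charge, and the integral in the statement equals $\pi^{2p-1}W_{p-1}/p=V_p$.
\end{proof}

\section{Mayer coefficients on the unstable curves}\label{app:B}
We prove Lemma~\ref{lem:coef}. In this appendix $\beta$ stands for $\beta_s$, and $x,y$ are points of the plane.

\subsection{Removing the cutoff}
For large $s$, that is for small $\beta$, the integral $\pi_{p,q}[v_s]$ converges absolutely. We claim that it has a meromorphic continuation $\pi_{p,q}(s)$ along $s>0$, and that for small $s>0$
\begin{equation}\label{eq:an}
[u^3]Y(U)=Y_0^3\,\pi_{2,1}(s),\qquad[u^{2p}]\cE(U)=(L^{2p\ve-2}-1)\,Y_0^{2p}\,\pi_{p,p}(s).
\end{equation}
By \eqref{eq:vs}, $\tilde z=z\delta^{-\ve}n_s(\delta)$ with $n_s$ smooth and positive, and $n_s(0)=c(s)Y_0$. Put $I(s,\delta)=n_s(\delta)^{p+q}\pi_{p,q}[v_{s,\delta}]$.

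Each Mayer bond has the form $(|x|^2+\delta^2)^{\pm\beta/2}\Psi_1+\Psi_2$. Here $\Psi_1$ is a smooth function of $x$, $\delta$ and $\delta^2/(|x|^2+\delta^2)$, compactly supported in $x$. The function $\Psi_2$ is Schwartz in $x$ and smooth in $\delta$.

We apply resolution of singularities, as in \cite{At}, to a real projective closure of the space of positions and of $\delta$. We require that each difference $x_{ij}$, viewed on the sphere, and each ratio $\delta^2/(|x_{ij}|^2+\delta^2)$ become regular. We also require that $\delta$, each $|x_{ij}|^2+\delta^2$ and the Jacobian become locally monomials times units. The graphs are connected, so the rapid decay of the bonds cancels the poles of the Jacobian at infinity.

The Mellin transform of $I$ in $\delta$, with a smooth cutoff away from $\delta=0$, is then a finite sum of integrals over orthants of the form
\[
\int\prod_k|t_k|^{m_k\omega+l_k(\beta)}\Psi(t,s)\dd t.
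\]
Here the $m_k\ge0$ are integers, the $l_k$ are real affine functions, and $\Psi$ is smooth, compactly supported and holomorphic in $s$. Integration by parts continues these integrals meromorphically in $(\omega,s)$. Mellin inversion gives, for real $s$ outside a countable set, an asymptotic expansion of $I$ in real powers of $\delta$ and integer powers of $\log\delta$; see \cite[Chapter~7]{AGV}.

The constant term of this expansion is the residue along $\omega=0$, so it is meromorphic in $s$. For small $\beta$ it equals $n_s(0)^{p+q}\pi_{p,q}[v_s]$, by dominated convergence. This defines $\pi_{p,q}(s)$.

Now let $\delta=L^{-j}$. By Lemma~\ref{lem:Mayer}, with the appropriate numbers of charges in $I$,
\[
\mu^{-3j}[z^3]Y(\tilde K_j)=I(s,\delta),\qquad\mu^{-2pj}[z^{2p}]\cE(\tilde K_j)=L^{2p\ve-2}I(s,\delta/L)-I(s,\delta).
\]
Both sequences converge by \eqref{eq:toU}, so their limits are their constant terms. This proves \eqref{eq:an} outside a countable set. It follows for all small $s>0$ by continuity of the left-hand sides.

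\subsection{Proof of \texorpdfstring{\eqref{eq:res}}{the resonance formula}}
Write the sum over connected graphs as a combination, over set partitions, of products of Boltzmann weights. By the degree computation in Proposition~\ref{prop:V}, the weight of a proper subset of the $2p$ charges is a distribution that is holomorphic at $\ve=1/p$. The weight of the full set has a simple pole, coming from total collapse. Large distances contribute no pole, by rapid decay.

On the total diagonal, the smooth part of the full weight equals $e^{pH_s(0)}$. The complex scaling variable contributes $\int_{|t|<1}|t|^{4p-4-p\beta}\dd^2t=2\pi/(2p\ve-2)$. The remaining integral is that of Proposition~\ref{prop:V}. Hence
\[
\pi_{p,p}(s)=e^{pH_s(0)}\frac{2\pi V_p}{2p\ve-2}+O(1)\qquad\text{as }\ve\to1/p.
\]
Inserting this into \eqref{eq:an} gives \eqref{eq:res}.

\subsection{Proof of \texorpdfstring{\eqref{eq:third}}{the third-order formula}}
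Let $f=e^{v_s}-1$. For small $\beta$, summing the four connected graphs gives $2\pi_{2,1}=\int e^{-v_s}\Psi$, where $\Psi=f*f-2f\int f$. For $x\ne0$,
\begin{align*}
\Psi(x)={}&2\int_{|y|<|x|/2}f(y)\bigl(f(x-y)-f(x)+y\cdot\nabla f(x)\bigr)\dd y\\
&+\int_{|y|,\,|x-y|>|x|/2}f(y)f(x-y)\dd y-2f(x)\int_{|y|>|x|/2}f.
\end{align*}
With this expression, $\int e^{-v_s}\Psi$ converges for $0<\beta<4$ and gives the continuation. Subtracting the quadratic Taylor term in the first integral shows that $\ve\Psi(x)$ is holomorphic near $\ve=0$. Its value there is $\frac\pi2e^{H(0)}\Delta f(x)$, and it decays rapidly at infinity.

Write $f=e^{H_s(0)}|x|^{-\beta}+f_1$. For $\beta$ near $4$, $f_1=O(|x|^{-\beta}\min(1,|x|^2))$, with the corresponding bounds on derivatives. The expression for $\Psi$ is quadratic in $f$, and for the pure power it is the continuation of $\int|y|^{-\beta}|x-y|^{-\beta}\dd y$. By Lemma~\ref{lem:dual} with $(n,m)=(1,0)$, for $|x|<1$ and small complex $\ve$,
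\[
\ve\Psi(x)=e^{2H_s(0)}D(\ve)|x|^{2-2\beta}+O(|x|^{-5}),
\]
where
\[
D(\ve)=\pi\ve\,\gamma(\ve-1)^2\gamma(3-2\ve)=8\pi\bigl(1-2\ve+O(\ve^2)\bigr).
\]
Subtract $e^{H_s(0)}D(\ve)|x|^{2-\beta}\mathbf 1_{|x|<1}$ from $\ve e^{-v_s}\Psi$. The integral of the difference is holomorphic at $\ve=0$. Off the origin, $e^{-v_0}\Delta e^{v_0}=|\nabla v_0|^2+\Delta H$, and $\int\Delta H=8\pi$. Therefore
\[
2\ve\,e^{-H_s(0)}\pi_{2,1}=\frac{\pi D(\ve)}\ve+\frac\pi2(8\pi+\mathcal J)+O(\ve),\qquad\mathcal J=\int\bigl(|\nabla v_0|^2-16|x|^{-2}\mathbf 1_{|x|<1}\bigr).
\]
Equivalently,
\[
Y_0^2\,\pi_{2,1}=\frac1{4\ve^2}-\frac3{8\ve}+\frac{\mathcal J}{64\pi\ve}+O(1).
\]

It remains to identify $\mathcal J$. Green's formula gives $\mathcal J=8\pi H(0)-\int v_0\Delta H$. At $s=0$ we have $\partial_s\widehat v_s=-|k|^2\widehat v_0^{\,2}$, that is, $\partial_sv_s=-8\pi v_0+v_0*\Delta H$. Hence $\partial_sH_s(0)=-\mathcal J$ at $s=0$, and $Y_0'(0)/Y_0(0)=\mathcal J/(32\pi)$. Together with \eqref{eq:an}, this proves \eqref{eq:third}.\qed

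\end{document}
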